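\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Clusters of vortex helices]{Every balanced configuration generates a cluster of vortex helices in the 3D Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

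\begin{abstract}
We study rigidly rotating solutions of the incompressible Euler equations in $\R^3$ made of $N$ thin helical vortex tubes that collapse onto one helix. Such clusters have been constructed from solutions of an algebraic balancing system that are reflection-symmetric and nondegenerate. We remove both assumptions, and we show that the balancing system is also necessary. The cross-sectional vorticity is compactly supported and its distribution function is prescribed in each core; in particular it can be $C^\infty$ or a vortex patch. The proof rests on the fact that the balancing system always has finitely many solutions up to translation. We count them exactly under an explicit condition on the circulations.
\end{abstract}
\maketitle

\section{Introduction}
An ideal fluid filling $\R^3$, with velocity $\mathbf u$, pressure $\mathsf p$ and vorticity $\vec\omega=\nabla\times\mathbf u$, obeys the Euler equations
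\begin{equation}\label{euler}
\partial_t\mathbf u+(\mathbf u\cdot\nabla)\mathbf u=-\nabla\mathsf p,\qquad \nabla\cdot\mathbf u=0\qquad\text{in }\R^3\times\R .
\end{equation}
If $\vec\omega$ is concentrated in a tube of radius $\ve$, formal asymptotics predict that the axis of the tube follows the binormal flow, at a speed proportional to
\[
\ell:=|\log\ve| .
\]
Justifying this law is the vortex filament conjecture; see \cite{JS} for a conditional result. It is known for circles \cite{Fr} and for helices \cite{DDMW}. Helical tubes with compact cross-section were obtained in \cite{CWpatch,AM}, flows with swirl in \cite{QW,PW}, and configurations of several helices in \cite{DLM,CFQW,CWpar}, among other works.

When several helices lie at mutual distance of order $\ell^{-1}$, their interaction is as strong as their self-induction, and the two effects can balance. Clusters of this kind were found for vortex rings by Ao, Liu and Wei \cite{ALW}, and for helices by Guerra and Musso \cite{GM}, in both cases with Liouville-type cores. Averkiou, Musso and Yu \cite{AMY} then constructed helical clusters of finite regularity whose cross-sectional vorticity has compact support. Both helical constructions start from a solution of the balancing system that is assumed to be \emph{reflection-symmetric} and \emph{nondegenerate}. We show that neither assumption is needed.

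\subsection{Statement of the main results}
Fix $h,r_0>0$ and nonzero real circulations $\kappa_1,\dots,\kappa_N$ with $\sum_i\kappa_i\ne0$. Set
\begin{equation}\label{alpha}
\bar\kappa=\frac{\sum_i\kappa_i^2}{\sum_i\kappa_i},\qquad
\alpha=\frac{\bar\kappa}{4\pi h\sqrt{h^2+r_0^2}},\qquad
Az=\frac{2(h^2+r_0^2)}{r_0}\Big(\Re z,\frac{\sqrt{h^2+r_0^2}}{h}\Im z\Big)\quad(z\in\C).
\end{equation}
An $N$-tuple $z$ of distinct complex numbers is \emph{balanced} if
\begin{equation}\label{bal}
\mathbf F_i(z):=\sum_{j\ne i}\frac{\kappa_j}{z_i-z_j}-\kappa_i+\bar\kappa=0,\qquad i=1,\dots,N .
\end{equation}
This system is invariant under common translations. By Theorem \ref{T2} below, each solution is isolated modulo translations. It therefore has a multiplicity $\mathfrak m$, with $1\le\mathfrak m\le(N-1)!$, and nondegeneracy means $\mathfrak m=1$.

A \emph{profile} is a nonincreasing, right-continuous function $\Omega:[0,\infty)\to[0,\infty)$ that vanishes on $[1,\infty)$ and satisfies $\int_{\R^2}\Omega(|y|)\dd y=1$. We identify it with the radial function $\Omega(|y|)$, and call it \emph{smooth} if that function is in $C^\infty(\R^2)$. We write $x=(x',x_3)$ and let $R_\vartheta$ be the planar rotation of angle $\vartheta$. For $P\in\R^2$ consider the rotating helix
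\[
\mathcal G_P(\tau)=\big\{(R_{x_3/h-\alpha\tau}P,\,x_3):x_3\in\R\big\},
\]
with arclength measure $\delta_{\mathcal G_P(\tau)}$ and upward unit tangent $\mathbf T_{\mathcal G_P(\tau)}$.

\begin{theorem}\label{T1}
Let $z^b$ be any balanced configuration, let $\mathfrak m$ be its multiplicity, and let $\Omega_1,\dots,\Omega_N$ be any profiles. There is $C>0$ such that for all small $\ve>0$ there exist points
\begin{equation}\label{points}
P_i=(r_0+\tilde r,0)+\frac{Az_i^b+q_i}{\ell},\qquad |\tilde r|+|q_i|^{\mathfrak m}\le C\,\frac{\log\ell}{\ell},
\end{equation}
and a global solution $\mathbf u_\ve\in C^0\cap W^{1,4}_{\rm loc}$ of \eqref{euler} with vorticity
\begin{equation}\label{vort}
\vec\omega_\ve(x,t)=\frac1h\,W\big(R_{\alpha\ell t-x_3/h}\,x'\big)\,(-x_2,x_1,h),\qquad W=\sum_{i=1}^NW_i,
\end{equation}
such that the following hold.
\begin{itemize}
\item[(a)] $\supp W_i\subset B_{C\ve}(P_i)$, and these discs are pairwise disjoint.
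\item[(b)] $W_i$ has the same distribution function as $\kappa_i\ve^{-2}\Omega_i(|x'|/\ve)$. In particular $\int W_i=\kappa_i$.
\item[(c)] If the profiles are smooth, then $W\in C_c^\infty(\R^2)$ and the solution is $C^\infty$ in $\R^3\times\R$.
\item[(d)] For every $\tau\in\R$, in the sense of measures as $\ve\to0$,
\[
\vec\omega_\ve(\cdot,\tau/\ell)-\sum_i\kappa_i\,\delta_{\mathcal G_{P_i}(\tau)}\mathbf T_{\mathcal G_{P_i}(\tau)}\rightharpoonup0,
\]
and the same is true with every $P_i$ replaced by $(r_0,0)$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{T1} contains \cite[Theorem 1]{AMY}. Our $\kappa_i$ and $Az_i^b$ are the quantities $c_*\kappa_i$ and $P_i^b$ of that paper, and with this identification the balancing conditions and the speed $\alpha$ coincide. Balanced configurations without symmetry exist, and so do degenerate ones; see Section \ref{examples}. In addition, the cores in \cite{AMY} come from the nonlinearity $s_+^\gamma$ with $\gamma>3$, and the theorem there gives supports of radius $\ve^{1-\zeta}$ and circulations up to an error $\OO(\log\ell/\ell)$. The choice $\Omega_i=\pi^{-1}\mathbf 1_{[0,1)}$ in Theorem \ref{T1} gives clusters of vortex patches. Cao and Wan \cite{CWcl}, who built clusters with asymptotically equal circulations in a cylinder, asked about patches in that setting.
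\end{remark}

The next result describes the balanced configurations. Put $c_i=\kappa_i(\kappa_i-\bar\kappa)$, so that $\sum_ic_i=0$. Let $\mathfrak n(\kappa)$ be the number of orderings $(i_1,\dots,i_N)$ of the indices such that $c_{i_1}+\dots+c_{i_k}>0$ for all $1\le k<N$. We shall refer to two conditions on subsets $S\subset\{1,\dots,N\}$:
\begin{align}
\sum_{i,j\in S,\ i<j}\kappa_i\kappa_j&\ne0\qquad\text{whenever }|S|\ge2,\label{NR1}\\
\sum_{i\in S}c_i&\ne0\qquad\text{whenever }0<|S|<N.\label{NR2}
\end{align}

\begin{theorem}\label{T2}
For all nonzero $\kappa_1,\dots,\kappa_N$ with nonzero sum, there are finitely many balanced configurations up to translation. Their number, counted with multiplicity, is at most $\mathfrak n(\kappa)$, and it equals $\mathfrak n(\kappa)$ if \eqref{NR1} holds. Moreover $\mathfrak n(\kappa)\le(N-1)!$, with equality if \eqref{NR2} holds. For $N\ge2$, one has $\mathfrak n(\kappa)=0$ if and only if all the $\kappa_i$ are equal.
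\end{theorem}

Thus smooth clusters exist for every $N$ and all circulations with nonzero sum that satisfy \eqref{NR1} and are not all equal. Condition \eqref{NR1} is automatic for circulations of one sign. It cannot be dropped from the exact count (Section \ref{examples}), and when it fails we prove only the upper bound. It plays no role in Theorem \ref{T1}.

\subsection{Reduction to a planar problem}
We use the reduction of helical flows without swirl from \cite{Du,ET}. Let
\[
L=\nabla\cdot(K\nabla\,\cdot\,),\qquad K=\frac1{h^2+|x'|^2}\begin{pmatrix}h^2+x_2^2&-x_1x_2\\-x_1x_2&h^2+x_1^2\end{pmatrix}.
\]
For $W\in L^\infty(\R^2)$ with compact support, let $\psi=\mathcal S[W]$ be the solution of $-L\psi=W$ whose nonradial part has finite energy; see \eqref{defS}. Regard planar functions as functions of $(x,t)$ by evaluating them at $R_{\alpha\ell t-x_3/h}x'$. With $\mathbf k=(-x_2,x_1,h)$, the field
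\[
\mathbf u=h|\mathbf k|^{-2}\,\nabla\psi\times\mathbf k
\]
is divergence free, and its curl is $h^{-1}W\mathbf k$, as in \eqref{vort}. The planar problem is
\begin{equation}\label{rot}
\nabla\cdot(W\nabla^\perp\Psi)=0\quad\text{in }\mathcal D'(\R^2),\qquad \Psi=\mathcal S[W]-\frac{\alpha\ell}2|x'|^2 .
\end{equation}
It says that $W\nabla\Psi=\nabla G$ for a Lipschitz function $G$. The field $\mathbf v=\mathbf u-(0,0,h\alpha\ell)$ satisfies $\vec\omega\times\mathbf v=W\nabla\Psi$ and
\[
\partial_t\mathbf u+(\mathbf u\cdot\nabla)\mathbf u=(\mathbf v\cdot\nabla)\mathbf v=\vec\omega\times\mathbf v+\tfrac12\nabla|\mathbf v|^2 .
\]
Hence a solution of \eqref{rot} gives a solution of \eqref{euler}, with $\mathsf p=-G-\frac12|\mathbf v|^2$. Within this class, Theorem \ref{T1} has a converse.

\begin{theorem}\label{T3}
Let $\kappa_1,\dots,\kappa_N\ne0$. Along a sequence $\ve\to0$, let $W=\sum_iW_i$ solve \eqref{rot} with bounded numbers $\alpha_\ve$ in place of $\alpha$. Assume that, for all $i$ and $j\ne i$,
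\[
\int W_i=\kappa_i,\quad |W_i|\le C\ve^{-2},\quad \supp W_i\subset B_{C\ve}(P_i),\quad P_i\to(r_0,0),\quad \frac{|P_i-P_j|}{\ve}\to\infty .
\]
\begin{itemize}
\item[(a)] If the numbers $\ell|P_i-P_j|$ are bounded away from zero, then $\sum_i\kappa_i\neq0$ and $\alpha_\ve\to\alpha$. If they are also bounded above, then $\ell(P_i-P_j)\to A(z^b_i-z^b_j)$ along a subsequence, for some balanced $z^b$.
\item[(b)] The lower bound in {\rm(a)} follows from \eqref{NR1}. Both bounds follow from \eqref{NR1} and \eqref{NR2}.
\end{itemize}
\end{theorem}

\begin{remark}
Replacing nondegeneracy by topological stability is a familiar device in desingularisation problems; see for instance \cite{BP}. The new point is that stability is automatic for \eqref{bal}. If a family of balanced configurations split into distant groups, the total circulations of the groups would all have the sign of $\bar\kappa$, and such vortices cannot be in equilibrium. So the solution set is bounded. Being algebraic, it is finite, and an isolated zero of a holomorphic map has positive degree.

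A degree argument needs neither uniqueness nor differentiability of the core corrections. This allows us to prescribe the rearrangement class of each core, as in the variational theory of Burton \cite{Bu}, instead of fixing a nonlinearity. Without reflection symmetry there is one more equation than there are unknowns, and it follows from rotation invariance.
\end{remark}

\subsection{Structure of the paper}
Sections \ref{S2} and \ref{S3} expand the stream function near a cluster. Section \ref{S4} constructs a core from its local stream function and states the inner estimate, which is proved in the Appendix. Theorem \ref{T2} is proved in Section \ref{S5}, Theorem \ref{T1} in Section \ref{S6}, and Theorem \ref{T3} in Section \ref{S7}. From now on $x$ denotes a point of $\R^2$.

\section{Local structure of the stream function}\label{S2}
In polar coordinates,
\begin{equation}\label{form}
\langle u,u\rangle:=\int K\nabla u\cdot\nabla u\dd x=\int\Big(\frac{h^2}{h^2+r^2}u_r^2+\frac1{r^2}u_\theta^2\Big)r\dd r\dd\theta .
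\end{equation}
Let $\mathcal X$ be the space of $u\in H^1_{\rm loc}(\R^2)$ with $\langle u,u\rangle<\infty$ and zero mean on circles about the origin. Since $\int r^{-2}u^2\dd x\le\langle u,u\rangle$ on $\mathcal X$, this is a Hilbert space. For compactly supported $W\in L^4(\R^2)$, let $\psi^\perp\in\mathcal X$ represent the functional $u\mapsto\int Wu$, and define
\begin{equation}\label{defS}
\mathcal S[W]=\psi^\perp-\int_0^r\frac{h^2+t^2}{2\pi h^2t}\Big(\int_{B_t}W\Big)\dd t .
\end{equation}

\begin{lemma}\label{LS}
We have $-L\mathcal S[W]=W$, and $\|\mathcal S[W]\|_{W^{2,4}(B_R)}\le C_R\|W\|_{L^4}$ if $\supp W\subset B_R$. If $\varphi\in W^{2,4}$ has compact support in $\R^2\setminus\{0\}$, then $\mathcal S[-L\varphi]=\varphi$. Finally,
\begin{equation}\label{torque}
\int W\,\partial_\theta\mathcal S[W]\dd x=0 .
\end{equation}
\end{lemma}
\begin{proof}
Radial functions are orthogonal to $\mathcal X$ for the form \eqref{form}. Hence $-L\psi^\perp$ is the nonradial part of $W$, while the second term of \eqref{defS} accounts for the radial part. The bound follows from $\langle\psi^\perp,\psi^\perp\rangle\le C_R\|W\|_{L^2}^2$ and interior elliptic estimates. If $W=-L\varphi$, the nonradial part of $\varphi$ represents the same functional as $\psi^\perp$, and the radial part is recovered by integration. For \eqref{torque}, note that $\int W\,(\psi^\perp\circ R_\vartheta)=\langle\psi^\perp,\psi^\perp\circ R_\vartheta\rangle$ is even in $\vartheta$, because \eqref{form} is symmetric and rotation invariant. Differentiate at $\vartheta=0$.
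\end{proof}

Near $(r_0,0)$ we use isothermal coordinates $\xi=(s,\theta)=s+\ii\theta$, with $|\theta|<\pi$, and three functions of $s$:
\[
s=\int_{r_0}^r\frac{\sqrt{h^2+t^2}}{ht}\dd t,\qquad b=\Big(1+\frac{r^2}{h^2}\Big)^{1/4},\qquad J=\frac{r^2}{b^2},\qquad g=\frac{b'(s)}{b}=\frac{hr^2}{2(h^2+r^2)^{3/2}} .
\]
Then $r'(s)=rb^{-2}$ and $\mathrm dx=J\dd\xi$, and \eqref{form} becomes $\int b^{-2}|\nabla_\xi u|^2\dd\xi$. Therefore $-L\psi=W$ reads
\begin{equation}\label{iso}
-\nabla_\xi\cdot(b^{-2}\nabla_\xi\psi)=JW .
\end{equation}
We also record that
\begin{equation}\label{ident}
\frac{\mathrm d}{\mathrm ds}\frac{r^2}2=J=2hb^2g\sqrt{h^2+r^2},\qquad \frac{\partial x}{\partial\xi}\Big|_{\xi=0}=g(0)A .
\end{equation}
Let $\NN[f]=-\frac1{2\pi}\log|\cdot|*f$. Decompositions of the following type appear in \cite{CWpatch,DLM,CFQW}; we include a short proof of the version we need.

\begin{prop}\label{PG}
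If $W$ is bounded and supported in $\{|\xi|\le1\}$, then
\[
\big|\nabla_\xi\big(\mathcal S[W]-b\,\NN[bJW]\big)\big|\le C\|W\|_{L^1}\qquad\text{for }|\xi|\le1,
\]
where the convolution is taken in the variable $\xi$.
\end{prop}
\begin{proof}
Take $\chi\in C_c^\infty(\{|\xi|<3\})$ with $\chi=1$ for $|\xi|\le2$, and put $u=\chi\,\NN[bJW]$. Then
\[
-\nabla_\xi\cdot\big(b^{-2}\nabla_\xi(bu)\big)=-b^{-1}\Delta_\xi u+(b^{-1})''u=JW+JE,
\]
where $JE=(b^{-1})''u-b^{-1}(2\nabla\chi\cdot\nabla+\Delta\chi)\NN[bJW]$. The logarithm is locally in $L^4$, and $\nabla\chi$ is supported at distance at least one from $\supp W$. Thus $\|E\|_{L^4}\le C\|W\|_{L^1}$. Lemma \ref{LS} gives $\mathcal S[W]-bu=-\mathcal S[E]$, and $W^{2,4}$ embeds in $C^1$.
\end{proof}

\section{Expansion near a multi-vortex configuration}\label{S3}
Take distinct points $\xi_i=s_i+\ii\theta_i$ with $|\xi_i|\le\frac12$, and let $d=\min\{\frac12,\min_{i\ne j}|\xi_i-\xi_j|\}$. A subscript $i$ on $r,b,g,J$ means evaluation at $s_i$. Near $\xi_i$ we write
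\begin{equation}\label{ansatz}
\xi=\xi_i+\ve_iy,\qquad \ve_i=\frac{\ve}{\sqrt{J_i}},\qquad m_i(y)=\frac{J(s_i+\ve_iy_1)}{J_i},\qquad W_i=\frac{\kappa_i}{\ve^2}\,w_i(y).
\end{equation}
Then $\mathrm dx=\ve^2m_i\dd y$, and $m_i=1+\OO(\ve)$ for bounded $y$. Gradients are identified with complex numbers.

\begin{prop}\label{PF}
Fix $R,C_0>0$. Suppose that $\supp w_i\subset\overline B_R$, $|w_i|\le C_0$ and $\int w_im_i\dd y=1$ for all $i$. Let $\Psi=\mathcal S[\sum_iW_i]-\frac12\alpha_\ve\ell r^2$ with $|\alpha_\ve|\le C_0$. If $\ve/d$ is small enough, then for $|y|\le R$,
\begin{equation}\label{grad}
\nabla_\xi\Psi(\xi_i+\ve_iy)=\frac{\kappa_ib_i^2}{\ve_i}\nabla\NN[w_i](y)-\frac{b_i^2}{2\pi}\overline{V_i}+\OO\Big(\log\frac1d+\frac\ve{d^2}\Big),
\end{equation}
where
\begin{equation}\label{defV}
V_i=\sum_{j\ne i}\frac{\kappa_j}{\xi_i-\xi_j}-\ell g_i\Big(\kappa_i-4\pi h\alpha_\ve\sqrt{h^2+r_i^2}\Big).
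\end{equation}
Consequently,
\begin{equation}\label{force}
X_i:=\frac{\int w_i(y)\nabla_\xi\Psi(\xi_i+\ve_iy)\dd y}{\int w_i\dd y}=-\frac{b_i^2}{2\pi}\overline{V_i}+\OO\Big(\log\frac1d+\frac\ve{d^2}\Big).
\end{equation}
\end{prop}
\begin{proof}
Put $f_j=bJW_j$. By Proposition \ref{PG} and \eqref{ident},
\[
\nabla_\xi\Psi=\sum_j\big(bg\,\NN[f_j]+b\nabla\NN[f_j]\big)-2h\alpha_\ve\ell\, b^2g\sqrt{h^2+r^2}+\OO(1).
\]
In the $j$-th core, $f_j\dd\xi=\kappa_j(b_j+\OO(\ve))w_j\dd y$, and $\int w_j\dd y=1+\OO(\ve)$. Hence at the point $\xi_i+\ve_iy$, for $j\ne i$,
\begin{align*}
\NN[f_i]&=\frac{\kappa_ib_i}{2\pi}\ell+\OO(1),&\nabla\NN[f_i]&=\frac{\kappa_ib_i}{\ve_i}\nabla\NN[w_i](y)+\OO(1),\\
\NN[f_j]&=\OO\Big(\log\frac1d\Big),&\nabla\NN[f_j]&=-\frac{\kappa_jb_j}{2\pi}\frac{\xi_i-\xi_j}{|\xi_i-\xi_j|^2}+\OO\Big(\frac\ve{d^2}\Big).
\end{align*}
Replacing $b,g,r$ by their values at $s_i$ costs $\OO(1)$. So does replacing $b_j$ by $b_i$, since $|b_j-b_i|\le C|\xi_i-\xi_j|$. This proves \eqref{grad}. The kernel of $\nabla\NN$ is odd, so $\int w_i\nabla\NN[w_i]\dd y=0$, and \eqref{force} follows.
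\end{proof}

\section{Vorticity with a prescribed profile}\label{S4}
Fix a profile $\Omega$ and let $B=B_2(0)$. There is a finite positive measure $\mu$ on $(0,1]$ with $\Omega(\rho)=\mu((\rho,1])$, that is,
\[
\Omega=\int\mathbf 1_{B_\rho}\dd\mu(\rho).
\]
Let $U=\NN[\Omega]$, a radial $C^1$ function, and $Z(\rho)=-U'(\rho)$. The quotient $Z(\rho)/\rho$ is half the mean of $\Omega$ over $B_\rho$, so it is nonincreasing and
\begin{equation}\label{Z}
Z(\rho)\ge\frac\rho{8\pi}\qquad\text{for }0<\rho\le2 .
\end{equation}
Choose $\rho_0\in(0,\frac12)$ with $\Omega(2\rho_0)\ge\frac34\Omega(0)$, and set
\begin{equation}\label{defC}
\mathcal C=\big\{\phi\in C^1(\overline B):\ \|\Delta\phi\|_{L^\infty(B_{\rho_0})}\le\tfrac12\Omega(0)\big\}.
\end{equation}
If $\Omega$ is smooth, we take $\rho_0$ so small that $D^2U$ is negative definite on $\overline B_{\rho_0}$, and we add to \eqref{defC} the constraint
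\begin{equation}\label{defM}
\|\phi\|_{C^{2,1/2}(\overline B_{\rho_0})}\le M,
\end{equation}
with $M$ to be chosen in Section \ref{S6}. In both cases $\mathcal C$ is a closed convex subset of $C^1(\overline B)$ containing $0$.

A pair $(\phi,m)\in\mathcal C\times C^\infty(\overline B)$ is \emph{admissible} if $\|\phi\|_{C^1}\le\delta$ and $\|m-1\|_\infty\le\delta$. Throughout this section $\delta>0$ is small, depending on $\Omega$ and $M$. For an admissible pair, define on $\overline B$
\begin{equation}\label{defR}
v=U+\phi,\qquad a(y)=\int_{\{v>v(y)\}}m,\qquad w=\mathcal R[\phi,m]:=\Omega\big(\sqrt{a/\pi}\big),
\end{equation}
and extend $w$ by zero.

\begin{lemma}\label{LR}
Let $(\phi,m)$ be admissible, and put $\beta=\|\phi\|_\infty+\|m-1\|_\infty$.
\begin{itemize}
\item[(i)] For $0<\rho\le1$, the set $D_\rho=\{a<\pi\rho^2\}$ is a superlevel set $\{v>v_\rho\}$, and
\begin{equation}\label{cake}
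\int_{D_\rho}m=\pi\rho^2,\qquad w=\int\mathbf 1_{D_\rho}\dd\mu(\rho),\qquad \big|a(y)-\pi|y|^2\big|\le C\beta .
\end{equation}
\item[(ii)] The distribution of $w$ under $m\dd y$ equals that of $\Omega$ under $\mathrm dy$. Moreover $\supp w\subset B_{3/2}$, $\|w-\Omega\|_{L^1}\le C\beta$, and $|w-\Omega|\le\frac14\Omega(0)$ in $B_{\rho_0}$.
\item[(iii)] $w\nabla v=\nabla G$ for a Lipschitz function $G$ with compact support in $B$.
\item[(iv)] $\mathcal R$ is continuous from admissible pairs, with the uniform norm, into $L^4$.
\end{itemize}
\end{lemma}
\begin{proof}
The level sets of $v$ have measure zero. Indeed, $\nabla v\ne0$ outside $B_{\rho_0}$ by \eqref{Z}. Inside, $v\in W^{2,4}_{\rm loc}$ and $-\Delta v\ge\frac14\Omega(0)$, whereas $\Delta v=0$ almost everywhere on a level set. It follows that $t\mapsto\int_{\{v>t\}}m$ is continuous and strictly decreasing on $[\min v,\max v]$. This gives the description of $D_\rho$ and the two identities in \eqref{cake}. By \eqref{Z},
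\[
\{y'\in B:|y'|^2<|y|^2-32\pi\beta\}\subset\{v>v(y)\}\subset\{y':|y'|^2\le|y|^2+32\pi\beta\},
\]
which gives the inequality in \eqref{cake}. Part (ii) follows from \eqref{cake}; for the last claim, both $w$ and $\Omega$ take values in $[\Omega(2\rho_0),\Omega(0)]$ on $B_{\rho_0}$. For (iii), take $G=\int(v-v_\rho)_+\dd\mu(\rho)$.

For (iv), uniform convergence of the pairs implies pointwise convergence of $a$, because the level sets of the limit $v$ are null. The profile has countably many discontinuities, and the level sets of $a$ are null. So $w$ converges almost everywhere, and boundedly.
\end{proof}

\begin{lemma}\label{Lsm}
Let $\Omega$ be smooth and $(\phi,m)$ admissible. Then $w$ is Lipschitz, with a constant independent of $M$. If $v\in C^{k,1/2}_{\rm loc}(B)$ for some $k\ge2$, then $w\in C^{k-1,1/2}(\R^2)$.
\end{lemma}
\begin{proof}
By Whitney's theorem on even functions \cite{Wh}, $\Omega(\rho)$ is a smooth function of $\rho^2$. It therefore suffices to study $a$.

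Interpolation with \eqref{defM} shows that $D^2\phi$ is small on $B_{\rho_0}$ when $\delta$ is small. Hence $v$ is uniformly concave there, and has a unique maximum point $y_0$, close to $0$. Together with \eqref{Z}, this gives
\begin{equation}\label{star}
(y-y_0)\cdot\nabla v(y)\le-c|y-y_0|^2\qquad\text{in }\overline B,
\end{equation}
with $c>0$ depending only on $\Omega$. Integration in polar coordinates about $y_0$ yields $|\{t<v<t'\}|\le2\pi(t'-t)/c$. So $a$ is Lipschitz, with a constant independent of $M$.

Now let $v\in C^{k,1/2}_{\rm loc}$. We work on $\{a<2\pi\}$, which is a neighbourhood of $\supp w$ compactly contained in $B$. Translate so that $y_0=0$ and $v(0)=0$. For a unit vector $e$, the functions $-v(te)/t^2$ and $-e\cdot\nabla v(te)/t$ of the real variable $t$ are $C^{k-2,1/2}$ by Taylor's formula. They are bounded below by \eqref{star}. Hence
\[
f_e(t)=t\sqrt{-v(te)/t^2}\qquad\text{satisfies}\qquad f_e'(t)=\frac{-e\cdot\nabla v(te)/t}{2\sqrt{-v(te)/t^2}}\ge c'>0,
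\]
and both $f_e$ and its inverse are $C^{k-1,1/2}$, uniformly in $e$. We have
\[
a=\hat a(\sqrt{-v}),\qquad \hat a(\zeta)=\int_{\mathbb S^1}\int_0^{f_e^{-1}(\zeta)}m(te)\,t\dd t\dd e .
\]
The function $\hat a$ is $C^{k-1,1/2}$, so the same holds for $a$ away from $0$.

Since $f_{-e}(-t)=-f_e(t)$, the function $\hat a$ is even. Write $\hat a(\zeta)=Q(\zeta^2)+E(\zeta)$, where $Q(\zeta^2)$ is its Taylor polynomial of order $k-1$. Clearly $Q(-v)\in C^{k,1/2}$. On the annulus $1\le|y|\le4$, the functions $t^{-1}\sqrt{-v(ty)}$ are bounded in $C^{k,1/2}$ as $t\to0^+$. Therefore $y\mapsto E(\sqrt{-v(ty)})$ has $C^{k-1,1/2}$ norm $\OO(t^{k-1/2})$ on that annulus. These bounds at all small scales show that $E(\sqrt{-v})$ is $C^{k-1,1/2}$ across the origin.
\end{proof}

The next proposition is the only inner estimate we need. The term $\lambda\cdot y$ in it pulls the core back to the origin, and so removes the translation modes.

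\begin{prop}\label{PI}
There is $C>0$ with the following property, provided $\delta$ is small. Let $(\phi,m)$ be admissible, $w=\mathcal R[\phi,m]$ and $\lambda=\int yw\dd y$. Suppose that
\begin{equation}\label{inner}
\phi=t\big(\NN[w-\Omega]-\lambda\cdot y+e\big)\quad\text{in }\overline B
\end{equation}
for some $t\in[0,1]$ and some $e$ with $\|e\|_{C^1(\overline B)}\le1$. Then
\[
\|\phi\|_\infty+\|\phi\|_{C^1}^2\le C\big(\|e\|_{C^1}+\|m-1\|_\infty\big).
\]
\end{prop}

\section{The balancing conditions}\label{S5}
Let $H=\{z\in\C^N:\sum_i\kappa_iz_i=0\}$, which is a complement of the translations. Let $H^*$ be the set of points of $H$ with distinct entries. By antisymmetry and the definition of $\bar\kappa$, the map $\mathbf F$ takes values in $H$.

We use the following standard facts \cite[Chapter 5]{AGV}. An isolated zero $z^b$ of a holomorphic map $F$ between spaces of equal dimension has a finite multiplicity $\mathfrak m\ge1$, the dimension of its local algebra. This number equals the local Brouwer degree, and it is $1$ exactly when $\mathrm dF(z^b)$ is invertible. Every monomial of degree $\mathfrak m$ in $z-z^b$ lies in the local ideal generated by the components of $F$. Consequently
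\begin{equation}\label{loj}
|F(z)|\ge c\,|z-z^b|^{\mathfrak m}\qquad\text{near }z^b .
\end{equation}
For $N=1$ we have $H=\{0\}$, and we put $\mathfrak m=1$.

\subsection{Finiteness}
For complex weights $\gamma_{ij}=\gamma_{ji}$, let $\mathcal Z_\gamma\subset H^*$ be the set of solutions of
\begin{equation}\label{gen}
\sum_{j\ne i}\frac{\gamma_{ij}}{z_i-z_j}=c_i,\qquad i=1,\dots,N .
\end{equation}
These equations sum to zero, so they define a map between spaces of dimension $N-1$. For $\gamma_{ij}=\kappa_i\kappa_j$ they are the equations $\kappa_i\mathbf F_i=0$.

Write $c_S=\sum_{i\in S}c_i$ and $\gamma_S=\sum_{i<j,\ i,j\in S}\gamma_{ij}$. Call a partition $\Pi$ of $\{1,\dots,N\}$ \emph{neutral} if it has at least two blocks and $c_S=0$ for each block $S$. Let $\gamma_\Pi$ be the sum of $\gamma_{ij}$ over the pairs $i<j$ lying in different blocks.

\begin{lemma}\label{Lcomp}
Let $\gamma^n\to\gamma$ and $z^n\in\mathcal Z_{\gamma^n}$.
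\begin{itemize}
\item[(i)] If $\gamma_\Pi\ne0$ for every neutral partition $\Pi$, then $(z^n)$ is bounded, and $\mathcal Z_\gamma$ is finite.
\item[(ii)] If $\gamma_S\ne0$ whenever $|S|\ge2$, then every limit point of $(z^n)$ lies in $H^*$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Suppose that $D_n=\max_{i,j}|z_i^n-z_j^n|\to\infty$. Along a subsequence, $z^n/D_n$ converges. Group the indices according to the limit of $z_i^n/D_n$. This gives a partition $\Pi$ with at least two blocks $S$, having distinct limits $\zeta_S$. Summing \eqref{gen} over a block gives
\begin{equation}\label{block}
\sum_{i\in S,\ j\notin S}\frac{\gamma^n_{ij}}{z_i^n-z_j^n}=c_S .
\end{equation}
The left side tends to zero and the right side does not depend on $n$. So $c_S=0$, and $\Pi$ is neutral. We may now multiply \eqref{block} by $D_n$ and pass to the limit:
\[
\sum_{T\ne S}\frac{1}{\zeta_S-\zeta_T}\sum_{i\in S,\ j\in T}\gamma_{ij}=0 .
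\]
Multiplying by $\zeta_S$ and summing over $S$ gives $\gamma_\Pi=0$, a contradiction.

In particular $\mathcal Z_\gamma$ is bounded. It is defined by polynomial equations and the conditions $z_i\ne z_j$. By Chevalley's theorem, each of its coordinate projections is a constructible subset of $\C$, hence finite or cofinite. These projections are bounded, so they are finite.

(ii) Suppose that $z^n\to z$ and that $S=\{i:z_i=z_k\}$ has at least two elements for some $k$. Multiply \eqref{gen} by $z_i^n-z_k^n$ and sum over $i\in S$. The pairs inside $S$ contribute $\gamma_S^n$, and all other terms tend to zero. Thus $\gamma_S=0$, a contradiction.
\end{proof}

\begin{lemma}\label{Lpos}
If $\gamma_{ij}=\kappa_i\kappa_j$, then $\gamma_\Pi>0$ for every neutral partition $\Pi$.
\end{lemma}
\begin{proof}
Let $\kappa_S=\sum_{i\in S}\kappa_i$. The condition $c_S=0$ means that $\bar\kappa\kappa_S=\sum_{i\in S}\kappa_i^2>0$. So the numbers $\kappa_S$, $S\in\Pi$, are nonzero and have one sign. Finally, $\gamma_\Pi$ is the sum of $\kappa_S\kappa_T$ over the pairs of distinct blocks.
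\end{proof}

\subsection{Counting the solutions}
We deform the weights to positive ones and count by real chambers. This method is due to Varchenko \cite{Va}; related counts for planar point vortices go back to O'Neil \cite{ON}.

\begin{proof}[Proof of Theorem \ref{T2}]
Finiteness follows from Lemmas \ref{Lcomp} and \ref{Lpos}. Let $\mathcal A$ be the set of weights satisfying the hypotheses of both parts of Lemma \ref{Lcomp}. It is the complement of finitely many complex hyperplanes, so it is open, dense and connected. By that lemma, $\mathcal Z_\gamma$ is finite for $\gamma\in\mathcal A$, and it stays in a compact subset of $H^*$ locally in $\gamma$. Homotopy invariance of the degree shows that the total multiplicity is constant on $\mathcal A$.

We compute it at $\gamma_{ij}\equiv1$. The imaginary part of \eqref{gen} is $\sum_{j\ne i}\Im(z_i-z_j)/|z_i-z_j|^2=0$. Taking $i$ with $\Im z_i$ maximal shows that all imaginary parts agree, so $z\in H$ is real. In the chamber $z_{i_1}>\dots>z_{i_N}$, use the gaps $t_k=z_{i_k}-z_{i_{k+1}}>0$ as coordinates. The solutions there are the critical points of
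\[
\Phi=\sum_{i<j}\log|z_i-z_j|-\sum_ic_iz_i=\sum_{i<j}\log|z_i-z_j|-\sum_{k<N}(c_{i_1}+\dots+c_{i_k})\,t_k ,
\]
whose Hessian in the gaps is negative definite. If the $k$-th partial sum is nonpositive, then $\partial\Phi/\partial t_k>0$ and there is no critical point. If all partial sums are positive, then $\Phi\to-\infty$ at the boundary and at infinity. There is then exactly one critical point, and it is nondegenerate. The total multiplicity on $\mathcal A$ is therefore $\mathfrak n(\kappa)$.

Under \eqref{NR1}, the weights $\kappa_i\kappa_j$ belong to $\mathcal A$ by Lemma \ref{Lpos}. In general they are a limit of points of $\mathcal A$. Small disjoint balls around the balanced configurations keep their degree under a small change of weights, which gives the upper bound.

Among the $N$ cyclic shifts of an ordering, at most one has positive partial sums. Otherwise the indices would split into two sets with positive sums. Under \eqref{NR2} exactly one shift does, namely the one starting just after the smallest partial sum. Hence $\mathfrak n(\kappa)\le(N-1)!$, with equality under \eqref{NR2}. Finally, let $N\ge2$. If the $\kappa_i$ are all equal, then all $c_i$ vanish and $\mathfrak n(\kappa)=0$. Otherwise some $c_i\ne0$, and listing the $c_i$ in nonincreasing order gives positive partial sums.
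\end{proof}

\subsection{Examples}\label{examples}
These examples are not used in the proofs.

\smallskip\noindent\emph{No symmetry.} For $\kappa=(1,2,-1)$, the configuration $z=\big(0,\frac{1+\ii\sqrt7}4,\frac{-1+\ii\sqrt7}8\big)$ is balanced. No translate of it is symmetric about the real axis.

\smallskip\noindent\emph{Failure of \eqref{NR1}.} For $\kappa=(2,2,-1)$ we have $\mathfrak n(\kappa)=2$. With $z_3=0$, the first two equations read $z_1+z_2=-z_1(z_1-z_2)=z_2(z_1-z_2)$. They have no solution with distinct entries.

\smallskip\noindent\emph{Degeneracy.} Let $\kappa=(1,1,-\frac12,k)$ and $u=\bar\kappa-1=(k^2-k+\frac34)/(k+\frac32)$. Let $\zeta$ solve
\begin{equation}\label{quad}
(u^2-\tfrac94)\zeta^2=k(k-1)(2\zeta-1).
\end{equation}
Put $E=k-(u+\frac32)\zeta$, $Q_1=(2k-2u\zeta-\frac12E)/u$ and $Q(x)=x^2+Q_1x+\zeta Q_1/E$. Comparing coefficients gives
\[
x(x-\zeta)Q''+\big[2ux(x-\zeta)+2kx-(x-\zeta)\big]Q'=(4ux+E)Q .
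\]
Let $z_1,z_2$ be the roots of $Q$, $z_3=0$ and $z_4=\zeta$. If these points are distinct, evaluation at $z_1,z_2,z_3$ gives $\mathbf F_1=\mathbf F_2=\mathbf F_3=0$, and then $\mathbf F_4=0$ because $\mathbf F\in H$. The discriminant of \eqref{quad} is $8k(k-1)(8k^3-2k^2+12k+9)/(2k+3)^2$. At the real root $k_0\approx-0.571$ of the cubic factor, $\zeta=1$ and $z\approx(1.23,0.33,0,1)$. Two different solutions merge at this configuration as $k\to k_0$, so it is degenerate by the implicit function theorem.

\section{Solvability of the coupled system and adjustment of the vortex locations}\label{S6}
We now prove Theorem \ref{T1}. The shapes and the positions of the cores are found together.

\subsection{The fixed point problem}
Let $U_i$, $\mathcal C_i$, $\mathcal R_i$ be the objects of Section \ref{S4} for the profile $\Omega_i$; we use one $\rho_0$ for all $i$. In the closed convex set $\mathcal K=\mathcal C_1\times\dots\times\mathcal C_N\times H\times\R$, consider the relatively open set
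\[
\mathcal U=\big\{(\phi,p,\sigma):\ \|\phi_i\|_{C^1}<\delta\text{ for all }i,\ \ |p|<\varrho,\ \ |\sigma|<\varrho\big\}.
\]
Given a point of $\overline{\mathcal U}$, define $r_*$, $s_*=s(r_*)$ and the centres $\xi_i$ by
\begin{equation}\label{centres}
\sqrt{h^2+r_*^2}=(1+\sigma)\sqrt{h^2+r_0^2},\qquad \xi_i=s_*+\frac{z_i^b+p_i}{g(s_*)\,\ell}.
\end{equation}
By Theorem \ref{T2}, $p=0$ is an isolated zero of $p\mapsto\mathbf F(z^b+p)$ in $H$. We fix $\varrho$ so small that $|s_*|\le\frac14$, the entries of $z^b+p$ stay distinct, and \eqref{loj} holds for this map when $|p|\le\varrho$.

Set $w_i=\mathcal R_i[\phi_i,m_i]$. Define $W=\sum_iW_i$ by \eqref{ansatz}, and $\Psi$ as in \eqref{rot}. For small $\ve$, Proposition \ref{PF} applies with $R=2$ and $d\ge c/\ell$. By \eqref{alpha}, \eqref{defV} and \eqref{centres},
\[
V_i=\ell g(s_*)\big(\mathbf F_i(z^b+p)+\bar\kappa\sigma\big)+\OO(1).
\]
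Hence \eqref{force} gives
\[
Y_i:=-\frac{2\pi\,\overline{X_i}}{\ell\,b(s_*)^2g(s_*)}=\mathbf F_i(z^b+p)+\bar\kappa\sigma+\OO\Big(\frac{\log\ell}\ell\Big).
\]
Let $Y_0=\sum_i\kappa_iY_i/\sum_i\kappa_i$, and define two maps into $H\times\R$:
\[
\mathcal Y=\big((Y_i-Y_0)_{i=1}^N,\ \Re Y_0/\bar\kappa\big),\qquad \mathcal Y^0=\big(\mathbf F(z^b+p),\ \sigma\big).
\]
Since $\mathbf F\in H$,
\begin{equation}\label{Yclose}
|\mathcal Y-\mathcal Y^0|\le C\,\frac{\log\ell}\ell\qquad\text{on }\overline{\mathcal U}.
\end{equation}

For the cores, define on $\overline B$
\[
\Psi_i(y)=\frac{\Psi(\xi_i+\ve_iy)-\Psi(\xi_i)}{\kappa_ib_i^2}+\NN[w_i](0),\qquad \lambda_i=\int yw_i\dd y,\qquad T_i=\Psi_i-U_i-\lambda_i\cdot y .
\]
By \eqref{grad},
\begin{equation}\label{Ti}
T_i=\NN[w_i-\Omega_i]-\lambda_i\cdot y+e_i,\qquad \|e_i\|_{C^1(\overline B)}\le C\ve\ell .
\end{equation}
By \eqref{iso},
\begin{equation}\label{pde}
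-\Delta\Psi_i+2\ve_ig\,\partial_{y_1}\Psi_i=\frac{b^2}{b_i^2}\,m_iw_i+\ve^2\ell\,k_i\qquad\text{in }B,
\end{equation}
where $k_i$ comes from the term $\frac12\alpha\ell r^2$ and is bounded, with all its derivatives, uniformly in $\ve$. We shall solve
\begin{equation}\label{system}
\phi_i=T_i\quad(i=1,\dots,N),\qquad \mathcal Y=0 .
\end{equation}

\begin{prop}\label{Pfix}
For suitable $M$ and $\delta$, and all small $\ve$, system \eqref{system} has a solution in $\mathcal U$. It satisfies $|p|^{\mathfrak m}+|\sigma|\le C\log\ell/\ell$.
\end{prop}
\begin{proof}
We first check that $T_i\in\mathcal C_i$. By \eqref{Ti}, $\Psi_i$ is bounded in $C^1(\overline B)$, so \eqref{pde} gives $\Delta T_i=\Omega_i-w_i+\OO(\ve)$. Lemma \ref{LR}(ii) then yields the bound in \eqref{defC}. If $\Omega_i$ is smooth, $w_i$ has a Lipschitz bound independent of $M$, by Lemma \ref{Lsm}. Interior Schauder estimates for \eqref{pde} give $\|T_i\|_{C^{2,1/2}(\overline B_{\rho_0})}\le M_0$, with $M_0$ independent of $M$, $\delta$ and $\ve$. We fix $M=M_0$, and then $\delta$ as required in Section \ref{S4}.

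For $t\in[0,1]$, consider
\[
\mathcal H_t(\phi,p,\sigma)=\big(tT_1,\dots,tT_N,\ (p,\sigma)-(1-t)\mathcal Y^0-t\mathcal Y\big).
\]
This maps $\overline{\mathcal U}$ into $\mathcal K$. For fixed $\ve$, the function $W$ depends continuously in $L^4$ on $(\phi,p,\sigma)$, by Lemma \ref{LR}(iv). Lemma \ref{LS} and the compact embedding of $W^{2,4}$ in $C^1$ show that $\mathcal H$ is a continuous compact homotopy.

At a fixed point of $\mathcal H_t$, Proposition \ref{PI} and \eqref{Ti} give $\|\phi_i\|_{C^1}^2\le C\ve\ell$. Also $\mathcal Y^0=t(\mathcal Y^0-\mathcal Y)$, so \eqref{Yclose} and \eqref{loj} give $|p|^{\mathfrak m}+|\sigma|\le C\log\ell/\ell$. For small $\ve$ there is thus no fixed point on the boundary of $\mathcal U$ relative to $\mathcal K$.

We use the fixed point index for compact maps of a closed convex set \cite[Section 11]{Am}. By homotopy invariance, $\mathcal H_1$ and $\mathcal H_0$ have the same index on $\mathcal U$. The range of $\mathcal H_0$ lies in $\{0\}\times H\times\R$. By the permanence property, its index is the Brouwer degree of $\mathcal Y^0$ on $\{|p|<\varrho,\ |\sigma|<\varrho\}$, which is $\mathfrak m\ge1$. Hence $\mathcal H_1$ has a fixed point, and this solves \eqref{system}.
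\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Take the solution given by Proposition \ref{Pfix}. Then $v_i=U_i+\phi_i$ equals $\Psi_i-\lambda_i\cdot y$. We show that all $\lambda_i$ vanish.

By Lemma \ref{LR}(iii), $w_i\nabla v_i=\nabla G_i$ with $G_i$ compactly supported. Since $m_i$ depends only on $y_1$,
\[
\int w_i\nabla v_i\dd y=0,\qquad \int m_iw_i\,\partial_{y_2}v_i\dd y=0 .
\]
The first identity gives $X_i=\kappa_ib_i^2\lambda_i/\ve_i$. The second, together with \eqref{torque} and $\int m_iw_i=1$, gives
\[
0=\int W\,\partial_\theta\Psi\dd x=\sum_i\frac{\kappa_i^2b_i^2}{\ve_i}\int m_iw_i\,\partial_{y_2}\Psi_i\dd y=\sum_i\kappa_i\Im X_i .
\]
Thus $\Im Y_0=0$. As $\mathcal Y=0$, all $Y_i$ vanish, and hence so do all $X_i$ and $\lambda_i$.

Now $w_i\nabla\Psi_i=\nabla G_i$ in each core. So $W\nabla\Psi$ is the gradient of a compactly supported Lipschitz function, and \eqref{rot} holds. This gives the solution of \eqref{euler}.

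Let $P_i$ be the point with coordinates $\xi_i$, and $\tilde r=r_*-r_0=\OO(|\sigma|)$. Taylor's formula, \eqref{centres} and \eqref{ident} give \eqref{points}, with $q_i=Ap_i+\OO(|\sigma|+\ell^{-1})$. Properties (a) and (b) follow from Lemma \ref{LR}(ii) and $\mathrm dx=\ve^2m_i\dd y$.

Suppose that $\Omega_i$ is smooth. Then $w_i$ is Lipschitz, so $v_i=\Psi_i\in C^{2,1/2}_{\rm loc}(B)$ by \eqref{pde}. If $v_i\in C^{k,1/2}_{\rm loc}(B)$ with $k\ge2$, Lemma \ref{Lsm} gives $w_i\in C^{k-1,1/2}$, and \eqref{pde} gives $v_i\in C^{k+1,1/2}_{\rm loc}(B)$. By induction $w_i\in C^\infty$. When all profiles are smooth, it follows that $W$, $\psi$, $\mathbf u_\ve$ and $\mathsf p$ are smooth. This is (c).

Finally, pairing $\vec\omega_\ve(\cdot,\tau/\ell)$ with a field $\mathbf f\in C_c(\R^3;\R^3)$ and changing variables gives
\[
\int_{\R^2}W(P)\,I(P)\dd P,\qquad I(P)=\int_{\mathcal G_P(\tau)}\mathbf f\cdot\mathbf T_{\mathcal G_P(\tau)} .
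\]
The function $I$ is continuous and independent of $\ve$. So (d) follows from (a), (b) and $P_i\to(r_0,0)$. \qed

\section{Necessity of the balancing conditions}\label{S7}
The argument uses only the weak form of \eqref{rot}; compare \cite{WZ} for planar flows.

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\xi_i$ be the coordinates of $P_i$, and write $W_i$ as in \eqref{ansatz}. Proposition \ref{PF} applies for a suitable $R$. Equation \eqref{rot} says that $\int W\,\mathrm d\Psi\wedge\mathrm d\varphi=0$ for all test functions $\varphi$. Choose $\varphi$ equal to $s$, and then to $\theta$, near $\supp W_i$, and zero near the other cores. This gives $X_i=0$, so
\begin{equation}\label{Vsmall}
V_i=\OO\Big(\log\frac1d+\frac\ve{d^2}\Big).
\end{equation}

(a) Put $z_i=g(0)\ell\xi_i$ and $\bar\kappa_\ve=4\pi h\alpha_\ve\sqrt{h^2+r_0^2}$. If $d\ge c/\ell$, dividing \eqref{Vsmall} by $g(0)\ell$ gives
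\begin{equation}\label{approx}
\sum_{j\ne i}\frac{\kappa_j}{z_i-z_j}=\kappa_i-\bar\kappa_\ve+o(1).
\end{equation}
Multiply by $\kappa_i$ and sum to get $\bar\kappa_\ve\sum_i\kappa_i\to\sum_i\kappa_i^2$. Hence $\sum_i\kappa_i\ne0$ and $\alpha_\ve\to\alpha$. If the differences $z_i-z_j$ are bounded, then $(z_i-z_1)_i$ converges along a subsequence to a solution $z^b$ of \eqref{bal}. By \eqref{ident}, $\ell(P_i-P_j)\to A(z_i^b-z_j^b)$.

(b) Suppose that $\ell d\to0$ along a subsequence. We may assume that a fixed index $k$ belongs to a closest pair, and that each $(\xi_i-\xi_k)/d$ either converges to some $\zeta_i$ or tends to infinity. Let $S$ be the set of indices of the first kind. Then $|S|\ge2$ and the $\zeta_i$ are distinct. Multiplying \eqref{Vsmall} by $d$ gives $\sum_{j\in S\setminus\{i\}}\kappa_j/(\zeta_i-\zeta_j)=0$ for $i\in S$. Multiply by $\kappa_i\zeta_i$ and sum over $S$; the result contradicts \eqref{NR1}.

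So \eqref{approx} holds under \eqref{NR1}. If some difference $z_i-z_j$ is unbounded, then along a subsequence there is a proper nonempty set $S$ with $|z_i-z_j|\to\infty$ for all $i\in S$ and $j\notin S$. Multiplying \eqref{approx} by $\kappa_i$ and summing over $S$ gives $c_S=0$, contrary to \eqref{NR2}.
\end{proof}

\section{Appendix}
\begin{proof}[Proof of Proposition \ref{PI}]
It suffices to bound $\|\phi\|_\infty$. The $C^1$ bound then follows from \eqref{inner}, Lemma \ref{LR}(ii), the identity $\lambda=\int y(w-\Omega)\dd y$, and the inequality $\|\nabla\NN[f]\|_\infty^2\le C\|f\|_{L^1}\|f\|_{L^\infty}$.

Suppose that the bound fails for every $\delta$ and $C$. Then there are solutions $(\phi_n,m_n,e_n,t_n)$ of \eqref{inner} with $t_n\to t$ and
\[
0<\delta_n:=\|\phi_n\|_\infty\to0,\qquad \|e_n\|_{C^1}+\|m_n-1\|_\infty=o(\delta_n).
\]
With $D^n_\rho$ as in Lemma \ref{LR}, put
\[
\varphi_n=\frac{\phi_n}{\delta_n},\qquad \eta_n^\rho=\frac{\mathbf 1_{D^n_\rho}-\mathbf 1_{B_\rho}}{\delta_n},\qquad \eta_n=\int\eta_n^\rho\dd\mu(\rho)=\frac{w_n-\Omega}{\delta_n}.
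\]
Then $\|\varphi_n\|_\infty=1$, and uniformly on $\overline B$,
\begin{equation}\label{scaled}
\varphi_n=t_n\Big(\NN[\eta_n]-y\cdot\int y'\eta_n(y')\dd y'\Big)+o(1).
\end{equation}

\smallskip\noindent\emph{Step 1: compactness.} By \eqref{cake}, $\eta_n^\rho$ is supported in $E_\rho=\{\,||y|^2-\rho^2|\le C_1\delta_n\}$, and
\begin{equation}\label{mass}
\Big|\int\eta_n^\rho\Big|=\frac1{\delta_n}\Big|\int_{D_\rho^n}(1-m_n)\Big|\le o(1)\,\rho^2
\end{equation}
uniformly in $\rho$. Let $\hat\rho=(\rho^2+C_1\delta_n)^{1/2}$ be the outer radius of $E_\rho$. For every disc $B_l(y)$,
\begin{equation}\label{morrey}
\int_{B_l(y)}|\eta_n^\rho|\le\frac{|E_\rho\cap B_l(y)|}{\delta_n}\le C\min\Big\{1,\frac l{\hat\rho}\Big\}.
\end{equation}
Indeed, $|E_\rho|\le C\delta_n$. If $\rho^2\le2C_1\delta_n$, the area of the intersection is at most $\min\{C\delta_n,\pi l^2\}\le C\sqrt{\delta_n}\,l$. Otherwise all circles in $E_\rho$ have radius comparable to $\hat\rho$, and each meets $B_l(y)$ in an angle at most $Cl/\hat\rho$.

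It follows that $|\NN[\eta_n^\rho]|\le C$ on $\overline B$, uniformly in $n$ and $\rho$. For $|y|\le2\hat\rho$, replace the kernel $-\log|y-y'|$ by $\log(3\hat\rho/|y-y'|)$ and use \eqref{morrey}. For $|y|>2\hat\rho$, replace it by the bounded kernel $\log(|y|/|y-y'|)$. By \eqref{mass}, either replacement costs at most $C\rho^2(1+|\log\rho|)$.

By \eqref{morrey} again, truncating the logarithm at distance $l$ changes $\NN[\eta_n^\rho]$ by at most $Cl/\rho$. So for each $\rho$ the functions $\NN[\eta_n^\rho]$ are equicontinuous. By dominated convergence in $\mu$, so are the functions $\NN[\eta_n]$. In view of \eqref{scaled}, a subsequence of $\varphi_n$ converges uniformly to some $\varphi$ with $\|\varphi\|_\infty=1$.

\smallskip\noindent\emph{Step 2: the limit equation.} Fix $\rho\in(0,1]$, and write $D^n_\rho=\{v_n>v^n_\rho\}$. The boundary of this set lies in $E_\rho$, so the numbers $\tau_n=(v_\rho^n-U(\rho))/\delta_n$ are bounded. At $y=(\rho+\delta_n\zeta)e^{\ii\vartheta}$ we have, uniformly for bounded $\zeta$,
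\[
\frac{v_n(y)-v_\rho^n}{\delta_n}=-Z(\rho)\zeta+\varphi(\rho e^{\ii\vartheta})-\tau_n+o(1).
\]
If $\tau_n\to\tau$ along a subsequence, $\eta_n^\rho$ therefore converges weakly to the measure $\rho Z(\rho)^{-1}(\varphi-\tau)\dd\vartheta$ on $\partial B_\rho$. By \eqref{mass}, $\tau$ is the mean $\varphi^0(\rho)$ of $\varphi$ on that circle. So the whole sequence converges, and by the truncation estimate the potentials converge as well. Integrating in $\mu$, we obtain
\begin{equation}\label{limit}
\varphi=t\Big(\NN[\eta]-y\cdot\int y'\dd\eta\Big),\qquad \mathrm d\eta=\big(\varphi(\rho e^{\ii\vartheta})-\varphi^0(\rho)\big)\dd\vartheta\dd\nu(\rho),\qquad \mathrm d\nu=\frac{\rho\dd\mu}{Z(\rho)} .
\end{equation}
The measure $\nu$ is nonzero, and it is finite by \eqref{Z}.

\smallskip\noindent\emph{Step 3: the limit is zero.} Let $\varphi^k(\rho)$ be the Fourier coefficients of $\varphi$ in $\vartheta$. For $k\ne0$ set
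\[
G_k(\rho,\rho')=\frac1{2|k|}\Big(\frac{\min\{\rho,\rho'\}}{\max\{\rho,\rho'\}}\Big)^{|k|}.
\]
The Fourier expansion of the logarithm turns \eqref{limit} into
\begin{equation}\label{modes}
\varphi^k(\rho)=t\int G_k(\rho,\rho')\varphi^k(\rho')\dd\nu(\rho')-\mathbf 1_{\{|k|=1\}}\,t\pi\rho\int\rho'\varphi^k(\rho')\dd\nu(\rho').
\end{equation}
The radial derivative of $-\NN[\mathbf 1_{B_{\rho'}}]$ at radius $\rho$ is $\rho'G_1(\rho,\rho')$. Hence $\int G_1(\rho,\rho')Z(\rho')\dd\nu(\rho')=Z(\rho)$. For every bounded $f$ this gives
\[
\mathcal Q(f):=\int|f|^2\dd\nu-\iint G_1f(\rho)\overline{f(\rho')}\dd\nu\dd\nu
=\frac12\iint G_1Z(\rho)Z(\rho')\Big|\frac{f(\rho)}{Z(\rho)}-\frac{f(\rho')}{Z(\rho')}\Big|^2\dd\nu\dd\nu\ge0 .
\]
Multiply \eqref{modes} by $\overline{\varphi^k}$ and integrate in $\nu$. For $|k|\ge2$, the bounds $G_k\le\frac12G_1$ and $\mathcal Q(|\varphi^k|)\ge0$ give $\int|\varphi^k|^2\dd\nu\le\frac12\int|\varphi^k|^2\dd\nu$, so $\varphi^k=0$ $\nu$-almost everywhere. For $|k|=1$ we get
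\[
(1-t)\int|\varphi^k|^2\dd\nu+t\,\mathcal Q(\varphi^k)+t\pi\Big|\int\rho\,\varphi^k\dd\nu\Big|^2=0 .
\]
If $t<1$, then $\varphi^k=0$ $\nu$-almost everywhere. If $t=1$, the second term forces $\varphi^k=cZ$ $\nu$-almost everywhere, and the third forces $c=0$. Thus $\eta=0$, and \eqref{limit} gives $\varphi=0$. This contradicts $\|\varphi\|_\infty=1$.
\end{proof}

\end{document}
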